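\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\pro}{Pro}
\DeclareMathOperator{\ddeg}{ddeg}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\dfn}[1]{\emph{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Promotion on root cones and rectangular Tamari lattices]{Promotion on root cones \\ and rowmotion on rectangular Tamari lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

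\begin{abstract}
We show that toggling a generic vector inside the positive root cone of a finite irreducible Coxeter group has period dividing $h-1$, where $h$ is the Coxeter number, and we reduce the motion of every other vector to this case. In type~$A$ this determines the orbit structure and all down-degree orbit averages of rowmotion on the $(a,b)$ alt Tamari lattices, whether or not $a$ and $b$ are coprime. We deduce the Defant--Lin homomesy conjecture for rational Tamari lattices, and we disprove their homometry conjecture for $\nu$-Tamari lattices.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

\dfn{Rowmotion} permutes the order ideals of a finite poset~\cite{CF,SW} and, more generally, the elements of a finite semidistributive lattice~\cite{Barnard,TW}. Adenbaum et al.~\cite{ABC} recently proved that all alt $\nu$-Tamari lattices for a given lattice path $\nu$ have the same rowmotion orbit sizes and the same orbit averages of the down-degree statistic $\ddeg$. Their theorem leaves open what these sizes and averages are.

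The central case is the one in which $\nu$ is the lowest path with $a$ north steps and $b$ east steps that stays weakly above the diagonal. We call the resulting lattices the \dfn{rectangular}, or $(a,b)$, alt Tamari lattices. For coprime $a$ and $b$, the order of rowmotion divides $a+b-1$ and the orbit sizes are given by cyclic sieving~\cite{ARW,BR,ABC}. In this case Defant and Lin conjectured that $\ddeg$ is \dfn{homomesic}, meaning that it has the same average on every orbit; see~\cite[Conjecture~5.16]{DL} and~\cite[Conjecture~5.3]{ABC}. They proved this for the $m$-Tamari lattices. They also conjectured that $\ddeg$ is \dfn{homometric} on every $\nu$-Tamari lattice, meaning that orbits of equal size have equal sums. Hook and two-row shapes are treated in~\cite{EHL}. For rectangles that are not coprime, Shigechi~\cite{Shigechi} has asked for a model resembling noncrossing partitions.

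In this paper we solve the dynamics for all rectangles. The solution is a special case of a periodicity theorem that holds, with one proof, in every finite Coxeter group.

Let $(W,S)$ be a finite Coxeter system of rank $r$, and let $C$ be the closed cone spanned by its positive roots. For $s\in S$, define the \dfn{toggle} $\tau_s\colon C\to C$ by
\[\tau_s(v)=\begin{cases} sv & \text{if } sv\in C;\\ v&\text{otherwise.}\end{cases}\]
For a Coxeter element $c=s_1\cdots s_r$, \dfn{promotion} is the bijection $\pro_c=\tau_{s_r}\circ\cdots\circ\tau_{s_1}$. Call a vector \dfn{coprime} if it is not a linear combination of fewer than $r$ roots. Our main result is as follows.

\begin{theorem} \label{thm:main}
Let $W$ be irreducible with Coxeter number $h$, and let $v\in C$.
\begin{enumerate}[(a)]
\item If $v$ is coprime, then $\pro_c^{h-1}(v)=v$.
\item In general, $v$ determines pairwise orthogonal irreducible root subsystems $\Psi_1,\dots,\Psi_p$, with Coxeter elements $c_j$ and Coxeter numbers $h_j$, and a decomposition $v=v_1+\dots+v_p$ with $v_j$ in the positive cone of $\Psi_j$. The subsystems determined by $\pro_c(v)$ are the $c^{-1}\Psi_j$, and
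\[\pro_c^{h}(v)=\sum_{j=1}^p\pro_{c_j}(v_j),\qquad \pro_{c_j}^{h_j-1}(v_j)=v_j.\]
In particular, the size of the orbit of $v$ divides $h\cdot\lcm(h_1-1,\dots,h_p-1)$.
\end{enumerate}
\end{theorem}

For example, in type $B_3$ the cone $C$ consists of the triples with nonnegative partial sums, $h=6$, and one orbit is
\[(4,2,1)\mapsto(2,1,4)\mapsto(1,4,-2)\mapsto(4,-2,-1)\mapsto(4,-1,2)\mapsto(4,2,1).\]
In type $A_{a+b-1}$, the $(a,b)$-Dyck paths are the points of $C$ in the orbit of a fundamental weight, and this weight is coprime exactly when $\gcd(a,b)=1$. So the period $a+b-1$ of rational Catalan combinatorics is an instance of the period $h-1$.

To state the result for arbitrary rectangles, put
\[n=a+b,\qquad g=\gcd(a,b),\qquad (a_0,b_0,n_0)=(a/g,\,b/g,\,n/g).\]
A \dfn{weighted tree} is a plane tree, properly colored black and white, with positive edge weights that sum to $b_0$ at each black vertex and to $a_0$ at each white vertex. It is \dfn{rooted} if one edge is distinguished. To \dfn{reroot} it, pass from the root edge to the next edge around its white end, and from there to the next edge around the black end of that edge. An \dfn{$(a,b)$-forest} is a noncrossing partition of $[n]$ in which every block $K$ carries a rooted weighted tree with $|K|$ vertices. To \dfn{rotate} a forest, reroot the tree on the block containing $1$, and then replace each $i\in[n]$ by $i-1$ modulo $n$.

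\begin{theorem} \label{thm:rect}
Let $a,b\geq1$, and let $L$ be an $(a,b)$ alt Tamari lattice. There is a bijection from $L$ to the set of $(a,b)$-forests that takes rowmotion to rotation. On an orbit whose forests have block sizes $n_1,\dots,n_p$, the average of $\ddeg$ is
\[\frac{ab}{n}-1+\frac{ab}{n^3}\sum_{j=1}^p\frac{n_j^2}{n_j-1}.\]
\end{theorem}

\begin{corollary} \label{cor:homomesy}
Consider rowmotion on an $(a,b)$ alt Tamari lattice.
\begin{enumerate}[(a)]
\item If $\gcd(a,b)=1$, then $\ddeg$ is homomesic with average $\frac{(a-1)(b-1)}{a+b-1}$.
\item In general, $\ddeg$ is homomesic if and only if $\gcd(a,b)\in\{1,a,b\}$.
\item For $(a,b)=(10,15)$, $\ddeg$ is not homometric.
\end{enumerate}
\end{corollary}

Thus the homomesy conjecture is true and the homometry conjecture is false. We also count the fixed points of every power of rowmotion (Theorem~\ref{thm:fixed}), and show that the order of rowmotion grows exponentially in $g$ when $a_0,b_0\geq2$ (Corollary~\ref{cor:order}). For an arbitrary path $\nu$, we bound all orbit averages of $\ddeg$ in terms of the distance from $\nu$ to the diagonal (Corollary~\ref{cor:allnu}).

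Section~\ref{sec:background} reduces rowmotion to promotion and discusses earlier work. In Section~\ref{sec:expansions} we expand a vector of $C$ in compatible positive roots and show that toggles conserve the coefficients. In Section~\ref{sec:period} we use these conserved quantities to prove Theorem~\ref{thm:main} and to compute down-degree averages. Section~\ref{sec:rect} treats rectangular Tamari lattices, and Section~\ref{sec:future} lists what remains open.

\subsection*{Statement on AI usage}
This paper was written by an AI model. No proof relies on a computer calculation.

\section{Rowmotion and promotion} \label{sec:background}

\subsection{Definitions}

We refer to~\cite{Humphreys} for finite Coxeter groups. The roots $\Phi$ span a Euclidean space $V$ and are normalized so that $(\beta,\beta)=2$. The reflection in $\beta$ is $s_\beta(v)=v-(v,\beta)\beta$. The simple roots are $\alpha_s$ for $s\in S$, and $[v]_s$ is the coefficient of $\alpha_s$ in $v$. The reflection $s$ changes only this coefficient. A \dfn{root subsystem} is a subset $\Psi\subseteq\Phi$ that is stable under its own reflections. We always give it the positive system $\Psi\cap\Phi^+$.

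For a finite poset $P$, rowmotion sends $I\in J(P)$ to the order ideal generated by $\min(P\setminus I)$. It can be computed by toggling the elements of $P$ from top to bottom, where toggling an element adds or removes it whenever the result is an order ideal~\cite{CF}. The number of elements added in this process is $|\min(P\setminus I)|=\ddeg(\row(I))$. Along a full orbit, additions and removals are equally numerous. Hence the orbit sum of $\ddeg$ is half the number of toggles that change the ideal.

The only fact we need about alt $\nu$-Tamari lattices is the following.

\begin{theorem}[{\cite[Theorem~1.1]{ABC}}] \label{thm:invariance}
There is a bijection from any alt $\nu$-Tamari lattice to the distributive lattice of lattice paths weakly above $\nu$ that intertwines rowmotion and preserves the orbit sums of $\ddeg$.
\end{theorem}

We will reorder toggles by the method of Striker and Williams~\cite{SW}.

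\begin{lemma} \label{lem:reorder}
Let $T_1,\dots,T_m$ be permutations of a finite set $X$, indexed by the vertices of a forest, and let $f_i(x)$ be a cost for applying $T_i$ to $x$. Suppose that $T_iT_j=T_jT_i$ and $f_i\circ T_j=f_i$ whenever $i$ and $j$ are distinct and nonadjacent. Then any two products that use each $T_i$ once are conjugate by a bijection that preserves the total cost of traversing an orbit.
\end{lemma}

\begin{proof}
Any two orderings are related by exchanging consecutive nonadjacent indices and by cyclic shifts~\cite[\S3.16]{Humphreys}. An exchange alters neither the product nor the cost. A cyclic shift conjugates the product by one factor, and corresponding orbits then consist of the same cyclic sequence of moves.
\end{proof}

Suppose that $W$ is an irreducible simply-laced Weyl group and that $\xi$ is a dominant minuscule weight. We use the following facts~\cite{Proctor,Stembridge,RS}. There is a connected ranked poset $P_\xi$ with a labeling $\lambda\colon P_\xi\to S$. Elements with the same label form a chain, and the two labels in a cover relation are adjacent in the Coxeter graph. The map $I\mapsto\xi-\sum_{x\in I}\alpha_{\lambda(x)}$ is a bijection $J(P_\xi)\to W\xi$. Under this bijection, $s$ adds or removes an element labeled $s$ if that is possible, and otherwise does nothing.

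For an order ideal $Q$ of $P_\xi$, let $X_Q\subseteq W\xi$ be the image of $J(Q)$. Define $\tau_s$ and $\pro_c$ on $X_Q$ as in Section~\ref{sec:intro}, with $X_Q$ in place of $C$. Then $\tau_s$ toggles all elements of $Q$ labeled $s$. In either setting, we say that $\tau_s$ is \dfn{blocked} at $v$ if $sv$ lies outside the set in question.

The set $W\xi\cap C$ has the form $X_Q$. Indeed, it corresponds to the ideals with at most $[\xi]_s$ elements of each label $s$, and this family is closed under unions because equal labels form chains. We call this $Q$ the \dfn{Dyck ideal} of $P_\xi$.

\begin{proposition} \label{prop:rowpro}
Rowmotion on $J(Q)$ is conjugate to $\pro_c$ on $X_Q$. The sum of $\ddeg$ over a rowmotion orbit is half the number of toggles that move the vector in the corresponding promotion orbit.
\end{proposition}

\begin{proof}
Let the cost be the number of elements added or removed. By Lemma~\ref{lem:reorder}, applied to the ranks of $Q$, we may replace rowmotion by the map that toggles all even ranks and then all odd ranks. The even ranks consist of the elements labeled by one color class of the Coxeter graph, so this map is promotion for a bipartite Coxeter element. Now apply Lemma~\ref{lem:reorder} to the $\tau_s$.
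\end{proof}

\begin{example} \label{ex:typeA}
Let $W=\mathfrak S_n$ with $\alpha_i=e_i-e_{i+1}$, so that $[v]_i$ is the sum of the first $i$ entries of $v$. Encode a north step $N$ by $b/n$ and an east step $E$ by $-a/n$, and let $\xi=N^aE^b$. Then $(\xi,\xi)=ab/n$, and $P_\xi$ is the $a\times b$ rectangle. If $Q$ is the shape above $\nu$, then $X_Q$ is the set of paths weakly above $\nu$. The Dyck ideal gives the $(a,b)$-Dyck paths.

The lattice of paths is dual to $J(Q)$. Duality inverts rowmotion and exchanges the up-degree with the down-degree, and these two statistics have the same orbit sums. So by Theorem~\ref{thm:invariance}, Proposition~\ref{prop:rowpro} holds with any alt $\nu$-Tamari lattice in place of $J(Q)$.
\end{example}

\subsection{History}

This subsection records where our ingredients come from; it is not used in the proofs.

For coprime $a$ and $b$, Armstrong, Rhoades, and Williams~\cite{ARW} turned promotion of Dyck paths into rotation of certain noncrossing partitions of $[a+b-1]$. Those partitions differ from ours, which have a single block in the coprime case. Rush and Shi~\cite{RS} related rowmotion on a whole minuscule lattice to a Coxeter element, and there no toggle is ever blocked. Toggles obstructed by a convex subset of a Coxeter group are studied in~\cite{BDHKL}. Our sets correspond to the chambers inside an arbitrary half-space, and need not be convex in that sense.

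The expansions of Section~\ref{sec:expansions} are the positive cluster expansions of~\cite{FZ,MRZ}, written using the Euler form as in~\cite{ReadingSpeyer}. We reprove their existence because the proof supplies a further fact that we need. The number $h-1$ is familiar in positive Catalan combinatorics. It governs the periodicity of the configurations of Bretscher, L\"aser, and Riedtmann~\cite{BLR}, which come from tilting modules, and the order of the positive Kreweras map~\cite{AST,KS}. These are the closest antecedents of Theorem~\ref{thm:main}(a). The new point is that a rule defined on vectors, with no reference to clusters, conserves the cluster coefficients and has this period.

In type $A$, positive clusters are the noncrossing alternating trees of~\cite{GGP}. The correspondence between words and weighted trees in Lemma~\ref{lem:trees} appears, without promotion, in work of Lu and Song~\cite{LS}. Our decomposition of a Dyck word into blocks parallels Duchon's decomposition into factor-free words~\cite{Duchon}.

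\section{Positive cluster expansions} \label{sec:expansions}

In this section $W$ may be reducible. For $c=s_1\cdots s_r$, the \dfn{Euler form} is the bilinear form on $V$ with $\la\alpha_{s_i},\alpha_{s_j}\ra_c$ equal to $0$, $1$, or $(\alpha_{s_i},\alpha_{s_j})$ according as $i<j$, $i=j$, or $i>j$. It is nondegenerate, its transpose is the Euler form of $c^{-1}$, and $\la x,y\ra_c+\la y,x\ra_c=(x,y)$. In particular $\la\beta,\beta\ra_c=1$ for every root $\beta$.

Call $s$ \dfn{initial} in $c$ if some reduced word for $c$ begins with $s$. Then $scs$ is the Coxeter element obtained by moving $s$ to the end. Evaluating on simple roots shows that
\begin{gather}
\la\alpha_s,x\ra_c=[x]_s,\qquad \la x,\alpha_s\ra_c=-[sx]_s, \label{eq:coord}\\
\la x,y\ra_{scs}=\la sx,sy\ra_c. \label{eq:inv}
\end{gather}

\subsection{Transporting an expansion}

\begin{definition}
A \dfn{$c$-expansion} of $v$ is an expression $v=\sum_{\beta\in B}m_\beta\beta$ with $B\subseteq\Phi^+$ and all $m_\beta>0$, where $B$ has an ordering $\beta_1,\dots,\beta_k$ such that $\la\beta_i,\beta_j\ra_c\geq0$ and $\la\beta_j,\beta_i\ra_c=0$ for all $i<j$.
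\end{definition}

The Euler form is unitriangular on $B$, so $B$ is linearly independent. Reversing the ordering shows that $c$-expansions and $c^{-1}$-expansions are the same.

\begin{lemma} \label{lem:transport}
Let $s$ be initial in $c$, and let $v=\sum_{\beta\in B}m_\beta\beta$ be a $c$-expansion.
\begin{enumerate}[(a)]
\item If $\alpha_s\notin B$, then $\tau_s$ is not blocked at $v$, and $\sum_\beta m_\beta\, s\beta$ is an $scs$-expansion of $\tau_s(v)$.
\item If $\alpha_s\in B$, then $[sv]_s=-m_{\alpha_s}$, so $\tau_s$ is blocked at $v$, and $\sum_\beta m_\beta\beta$ is an $scs$-expansion of $\tau_s(v)$. Moreover, for $\beta,\beta'\in B\setminus\{\alpha_s\}$,
\[\la\beta,\alpha_s\ra_c=0,\qquad\la\alpha_s,\beta\ra_{scs}=0,\qquad\la\beta,\beta'\ra_{scs}=\la\beta,\beta'\ra_c.\]
\end{enumerate}
This gives a bijection from the $c$-expansions of $v$ to the $scs$-expansions of $\tau_s(v)$.
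\end{lemma}

\begin{proof}
Part (a) follows from~\eqref{eq:inv}, since $s$ permutes $\Phi^+\setminus\{\alpha_s\}$.

For (b), let $\beta\in B\setminus\{\alpha_s\}$. The number $\la\beta,\alpha_s\ra_c$ is nonnegative by the definition of an expansion, and it equals $-[s\beta]_s\leq0$. So it is zero, and $[sv]_s=-\la v,\alpha_s\ra_c=-m_{\alpha_s}$. Put $z_\beta=(\alpha_s,\beta)=\la\alpha_s,\beta\ra_c\geq0$, so that $s\beta=\beta-z_\beta\alpha_s$. Substituting in~\eqref{eq:inv} gives the other two displayed identities, and also $\la\beta,\alpha_s\ra_{scs}=z_\beta$. Hence moving $\alpha_s$ to the end of the ordering produces an $scs$-expansion.

Finally, $s$ is initial in $(scs)^{-1}$, and the same construction for that Coxeter element is the inverse map.
\end{proof}

\subsection{The subsystem of a vector}

Call a root subsystem $\Psi$ \dfn{$c$-triangular} if its simple roots have an ordering $\delta_1,\dots,\delta_k$ with $\la\delta_i,\delta_j\ra_c=0$ for $i<j$. The restriction of $\la\cdot,\cdot\ra_c$ to the span of $\Psi$ is then the Euler form of the Coxeter element $c_\Psi=s_{\delta_1}\cdots s_{\delta_k}$ of $\Psi$.

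\begin{lemma} \label{lem:triangular}
Let $s$ be initial in $c$. Then $\Psi$ is $c$-triangular if and only if $s\Psi$ is $scs$-triangular. Suppose that this holds.
\begin{enumerate}[(a)]
\item If $\alpha_s\notin\Psi$, then $s$ carries the ordered simple roots of $\Psi$ to those of $s\Psi$.
\item If $\alpha_s\in\Psi$, then $s\Psi=\Psi$, the reflection $s$ is initial in $c_\Psi$, and $(scs)_\Psi=sc_\Psi s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi$ be $c$-triangular. In case (a), $s$ maps the positive roots of $\Psi$ to those of $s\Psi$, and we apply~\eqref{eq:inv}. In case (b), $\alpha_s$ is a simple root of $\Psi$. For any other simple root $\delta$ of $\Psi$ we have $\la\alpha_s,\delta\ra_c=[\delta]_s\geq0$, whereas an Euler form is nonpositive on distinct simple roots. So $\la\alpha_s,\delta\ra_c=0$, and $\alpha_s$ can be listed first. Applying~\eqref{eq:inv} in both $\Phi$ and $\Psi$ shows that $\la\cdot,\cdot\ra_{scs}$ restricts to the Euler form of $sc_\Psi s$. The converse implication follows on replacing $c$ by $(scs)^{-1}$.
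\end{proof}

\begin{proposition} \label{prop:expansion}
Every $v\in C$ has a unique $c$-expansion. The root subsystem $\Psi(v)$ generated by the roots of this expansion is $c$-triangular.
\end{proposition}

\begin{proof}
We use induction on the rank. The case $v=0$ is clear, so let $v\neq0$, and apply the toggles $\tau_{s_1},\dots,\tau_{s_r},\tau_{s_1},\dots$ in turn. One of them is blocked. Otherwise the whole $\la c\ra$-orbit of $v$ would lie in the pointed cone $C$, although its sum is zero because $c$ fixes no nonzero vector. By Lemmas~\ref{lem:transport} and~\ref{lem:triangular}, we may assume that the first toggle $\tau_s$ is blocked.

Put $m=-[sv]_s>0$ and $v'=v-m\alpha_s$. Then $[sv']_s=0$ and $[v']_s=-\sum_{t\neq s}(\alpha_s,\alpha_t)[v]_t\geq0$, so both $v'$ and $sv'$ lie in $C$. By Lemma~\ref{lem:transport}, every $c$-expansion of $v$ contains the term $m\alpha_s$, and deleting this term leaves a $c$-expansion of $v'$.

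Conversely, let $B'$ be the set of roots in a $c$-expansion of $v'$. Since $\tau_s$ is not blocked at $v'$, the roots $sB'$ are positive and expand $sv'$. Thus $\la\beta,\alpha_s\ra_c=-[s\beta]_s=0$ and $\la\alpha_s,\beta\ra_c=[\beta]_s\geq0$ for $\beta\in B'$. So adjoining $m\alpha_s$ as the first term gives a $c$-expansion of $v$.

The $c$-expansions of $v$ are therefore in bijection with the $scs$-expansions of $sv'$. These involve only roots of the standard parabolic subgroup generated by $S\setminus\{s\}$, so by induction there is exactly one. Also by induction, the subsystem generated by $sB'$ has simple roots $\delta_1,\dots,\delta_k$ with $\la\delta_i,\delta_j\ra_c=0$ for $i<j$.

The system $\Psi(v)$ is generated by $\alpha_s,\delta_1,\dots,\delta_k$. Since $[\delta_i]_s=0$, every positive root in the plane spanned by $\alpha_s$ and $\delta_i$ is a nonnegative combination of these two. So the angle between them is $\pi-\pi/q$ for an integer $q\geq2$. Thus $\alpha_s,\delta_1,\dots,\delta_k$ are linearly independent and have the Gram matrix of a Coxeter system, which makes them the simple roots of $\Psi(v)$. Finally, $\la\alpha_s,\delta_i\ra_c=[\delta_i]_s=0$.
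\end{proof}

We can now define the data in Theorem~\ref{thm:main}(b). Let $\Psi_1,\dots,\Psi_p$ be the irreducible components of $\Psi(v)$, let $r_j$ be the rank of $\Psi_j$, and put
\[c_j=c_{\Psi_j},\qquad v_j=\sum_{\beta\in B\cap\Psi_j}m_\beta\beta.\]
This sum is the $c_j$-expansion of $v_j$ in $\Psi_j$, and it has exactly $r_j$ terms.

\section{The periodicity theorem} \label{sec:period}

From now on $W$ is irreducible. We show that each root of a full expansion blocks a toggle exactly once in every $h-1$ promotions, and then reduce the general case to this one.

\subsection{Firing times}

Extend $s_1,\dots,s_r$ to a sequence $(s_k)_{k\in\mathbb Z}$ of period $r$. Define $w_k\in W$ by $w_0=1$ and $w_k=w_{k-1}s_k$, and put
\[c^{(k)}=s_{k+1}\cdots s_{k+r},\qquad\rho_k=w_{k-1}\alpha_{s_k}.\]
Then $w_{k+r}=cw_k$ and $\rho_{k+r}=c\rho_k$. We use the classical fact that
\begin{equation} \label{eq:steinberg}
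\text{any $rh$ consecutive terms of $(\rho_k)$ list every root exactly once.}
\end{equation}
For bipartite $c$ this is due to Steinberg~\cite{Steinberg}. The statement is preserved by commutations and cyclic shifts of the word for $c$, so it holds for all $c$.

Write $\la\cdot,\cdot\ra$ for $\la\cdot,\cdot\ra_c$. By~\eqref{eq:inv}, we have $\la x,y\ra_{c^{(k)}}=\la w_kx,w_ky\ra$. In particular $\la\cdot,\cdot\ra$ is $c$-invariant. By~\eqref{eq:coord},
\[\la y,\rho_k\ra=-[w_k^{-1}y]_{s_k},\qquad\la\rho_{k+r},y\ra=[w_{k+r-1}^{-1}y]_{s_k}.\]
None of $s_{k+1},\dots,s_{k+r-1}$ changes the coefficient of $\alpha_{s_k}$, so
\begin{equation} \label{eq:serre}
\la\rho_{k+r},y\ra=-\la y,\rho_k\ra.
\end{equation}

Let $v^{(0)}=v$ and $v^{(k)}=\tau_{s_k}(v^{(k-1)})$ for $k\in\mathbb Z$. Lemma~\ref{lem:transport} gives $c^{(k)}$-expansions $v^{(k)}=\sum_im_i\beta_i^{(k)}$ whose coefficients do not depend on $k$. Say that the index $i$ \dfn{fires at step $k$} if $\beta_i^{(k-1)}=\alpha_{s_k}$. Step $k$ is blocked exactly when some index fires. The evolution of the indexed roots is invertible and has finitely many states, so it is periodic in $k$.

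Put $\gamma_i^{(k)}=w_k\beta_i^{(k)}$. If no index fires at step $k$, then these roots do not change. If $i$ fires, then $\gamma_i^{(k-1)}=\rho_k$, and every $\gamma_j^{(k-1)}$ is reflected in $\rho_k$.

\begin{lemma} \label{lem:firing}
Suppose that the expansion of $v$ has $r$ terms, and that $i$ fires at step $k$. Then $i$ next fires at step $l=k+r(h-1)$. Moreover, $\la\gamma_j^{(k')},\rho_l\ra=\delta_{ij}$ for all $j$ and all $k\leq k'<l$.
\end{lemma}

\begin{proof}
Since $\rho_l=\rho_{k-r}$, equation~\eqref{eq:serre} gives two formulas for one linear functional:
\[f(y)=\la-\rho_k,y\ra=\la y,\rho_l\ra.\]
We have $w_k\alpha_{s_k}=-\rho_k$, so Lemma~\ref{lem:transport}(b) gives $f(\gamma_j^{(k)})=\delta_{ij}$. Until $i$ fires again, the roots $\gamma_j$ are reflected only in roots on which $f$ vanishes. So these equations persist until that time.

Suppose that $i$ next fires at step $l'$. By Lemma~\ref{lem:transport}(b), $\la\gamma_j^{(l'-1)},\rho_{l'}\ra=\delta_{ij}$. The $\gamma_j^{(l'-1)}$ form a basis of $V$, so $\la\cdot,\rho_{l'}\ra=f$, and hence $\rho_{l'}=\rho_l$. By~\eqref{eq:steinberg}, $l'\equiv l\pmod{rh}$. Since $l-rh<k<l'$, we get $l'\geq l$.

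It follows that
\[-[s_lv^{(l-1)}]_{s_l}=\la w_{l-1}v^{(l-1)},\rho_l\ra=\sum_jm_jf(\gamma_j^{(l-1)})=m_i>0.\]
So step $l$ is blocked, and some index $j$ fires there. Then $\delta_{ij}=f(\rho_l)=1$, so $j=i$.
\end{proof}

\begin{proposition} \label{prop:full}
Suppose that the expansion of $v$ has $r$ terms. Then the steps at which a given index fires form one residue class modulo $r(h-1)$, and $\pro_c^{h-1}(v)=v$.
\end{proposition}

\begin{proof}
Suppose that $i$ never fires, and let $j$ be an index that does. Just after $j$ fires, $\la\gamma_j,\gamma_i\ra=0$. By Lemma~\ref{lem:transport}, this value stays the same until $j$ fires again, and just before that happens we also have $\la\gamma_i,\gamma_j\ra=0$. So $(\gamma_i,\gamma_j)=0$ at that step, and hence at every step. Thus $\gamma_i^{(k)}$ does not depend on $k$. By~\eqref{eq:steinberg} it equals some $\rho_k$, so $i$ fires at step $k$, a contradiction.

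Hence every index fires, and the first claim follows from periodicity and Lemma~\ref{lem:firing}. By that lemma, the basis dual to $(\gamma_i^{(k)})_i$ consists of the functionals $\la\cdot,\rho_{l_i}\ra$, where $l_i$ is the first step after $k$ at which $i$ fires. Increasing $k$ by $r(h-1)$ replaces each $\rho_{l_i}$ by $c^{h-1}\rho_{l_i}$. It therefore replaces each $\gamma_i^{(k)}$ by $c^{h-1}\gamma_i^{(k)}$. It also replaces $w_k$ by $c^{h-1}w_k$, so the roots $\beta_i^{(k)}$ are unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The expansion of a coprime vector has $r$ terms, so part (a) follows from Proposition~\ref{prop:full}. The same proposition, applied in $\Psi_j$, gives $\pro_{c_j}^{h_j-1}(v_j)=v_j$.

Let $\Psi=\Psi(v)$. In both cases of Lemma~\ref{lem:transport}, the subsystem generated by the expansion is moved by $s$. So the subsystem at step $k$ is $w_k^{-1}\Psi$, and one promotion moves it by $c^{-1}$.

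It remains to compute $\pro_c^h(v)$. Call step $k$ \dfn{internal} if $\rho_k\in\Psi$, that is, if $\alpha_{s_k}\in w_{k-1}^{-1}\Psi$. Put $u_0=1$. For $k\geq1$, put $u_k=u_{k-1}$ if step $k$ is internal, and $u_k=s_ku_{k-1}$ otherwise. By Lemma~\ref{lem:triangular}, $u_k$ carries the simple roots of $\Psi$ to those of $w_k^{-1}\Psi$. Use $u_k$ to pull back to $\Psi$ both the vector $v^{(k)}$ and the Coxeter element of $w_k^{-1}\Psi$.

A step that is not internal is not blocked, and it changes neither of these pullbacks. At an internal step, $\delta=u_{k-1}^{-1}\alpha_{s_k}$ is a simple root of $\Psi$. Its reflection is initial in the pulled-back Coxeter element and is moved to the end. The pulled-back vector undergoes the toggle of the root system $\Psi$ at $\delta$. Indeed, by Lemma~\ref{lem:transport} in $\Phi$ and in $\Psi$, both toggles are blocked exactly when $\alpha_{s_k}$ occurs in the expansion of $v^{(k-1)}$.

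Let $\delta^1,\delta^2,\dots,\delta^M$ be the simple roots that arise in this way from steps $1,\dots,rh$. By induction, after $q$ internal steps we have $w_ku_k=s_{\delta^1}\cdots s_{\delta^q}$. So the root $\rho_k$ at the $q$th internal step is $s_{\delta^1}\cdots s_{\delta^{q-1}}\delta^q$. By~\eqref{eq:steinberg}, these roots are distinct and $M=|\Psi|=\sum_jr_jh_j$.

In the word $s_{\delta^1}\cdots s_{\delta^M}$, any two noncommuting letters alternate, beginning with the one that comes first in $c_\Psi$. Up to commutations, this word is therefore a prefix of $c_\Psi c_\Psi\cdots$. It follows that the roots attached to successive occurrences of one letter differ by an application of $c_\Psi$. These roots are distinct, so a letter belonging to $\Psi_j$ occurs at most $h_j$ times. By the value of $M$, it occurs exactly $h_j$ times.

The word is thus equal to $c_1^{h_1}\cdots c_p^{h_p}$ up to commutations. Its product is $1$, and $w_{rh}=1$, so $u_{rh}=1$. We conclude that
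\begin{equation} \label{eq:internal}
\pro_c^h(v)=\sum_j\pro_{c_j}^{h_j}(v_j)=\sum_j\pro_{c_j}(v_j). 
\end{equation}
This completes the proof. \qed

\subsection{The down-degree statistic}

Let $W$ be simply-laced and $\xi$ minuscule, as in Section~\ref{sec:background}. For $Q=P_\xi$, the next identity is the homomesy theorem of Rush and Wang~\cite{RW}. In type $A$ it is a version of the corner formula of Chan, Haddadan, Hopkins, and Moci~\cite{CHHM}. Our contribution is the evaluation of its correction term, which follows it.

\begin{lemma} \label{lem:ddeg}
Let $Q$ be an order ideal of $P_\xi$, and let $\mathcal O$ be an orbit of $\pro_c$ on $X_Q$. The average of $\ddeg$ on the corresponding rowmotion orbit is
\[(\xi,\xi)-\frac1{|\mathcal O|}\sum[v]_s,\]
where the sum has one term for each time that a toggle $\tau_s$ is blocked at a vector $v$ while $\mathcal O$ is traversed.
\end{lemma}

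\begin{proof}
By Lemma~\ref{lem:reorder} we may assume that $c$ is bipartite. For one application of $\tau_s$, let $x_s$ and $x_s'$ be the coefficients of $\alpha_s$ before and after, and let $\sigma_s$ be the sum of the coefficients at the neighbors of $s$. Suppose that toggling one color class $S'$ takes $v$ to $v'$. Then
\[(\xi,\xi)=\frac{(v,v)+(v',v')}2=\sum_{s\in S'}\bigl(x_s^2+x_s'^2-(x_s+x_s')\sigma_s\bigr)+2\sum_{t\notin S'}[v]_t^2.\]
Each $[v]_t$ in the last sum is the output of one toggle at $t$ and the input of the next. Summing over the orbit gives
\[2|\mathcal O|\,(\xi,\xi)=\sum_{\text{all toggles}}\bigl(2x_s^2+2x_s'^2-(x_s+x_s')\sigma_s\bigr).\]
If a toggle is not blocked, then $x_s+x_s'=\sigma_s$ and its term is $(x_s-x_s')^2$. This is $1$ if the vector moves and $0$ otherwise. If it is blocked, then $x_s'=x_s$ and $2x_s-\sigma_s=(v,\alpha_s)=1$, so its term is $2x_s$. Now apply Proposition~\ref{prop:rowpro}.
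\end{proof}

\begin{theorem} \label{thm:ddeg}
Let $Q$ be the Dyck ideal of $P_\xi$, and let $v\in W\xi\cap C$. The average of $\ddeg$ on the rowmotion orbit corresponding to $v$ is
\[(\xi,\xi)-\frac1h\sum_{j=1}^p\frac{h_j}{h_j-1}\bigl(r_j-(v_j,v_j)\bigr).\]
\end{theorem}

\begin{proof}
In the proof of~\eqref{eq:internal}, $h$ promotions of $v$ were matched, firing by firing, with $h_j$ promotions of $v_j$. By Proposition~\ref{prop:full}, each index $i$ belonging to $\Psi_j$ therefore fires $h_j$ times in every $h(h_j-1)$ promotions.

When $i$ fires at step $k$, we have $(v^{(k-1)},\alpha_{s_k})=1$ and $[s_kv^{(k-1)}]_{s_k}=-m_i$. So this firing contributes $1-m_i$ to the sum in Lemma~\ref{lem:ddeg}. The number $(v^{(k)},\beta_i^{(k)})$ does not depend on $k$, so it is always $1$. Hence the coefficients $m_i$ belonging to $\Psi_j$ add up to $(v,v_j)=(v_j,v_j)$, and the formula follows.
\end{proof}

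\section{Rectangular Tamari lattices} \label{sec:rect}

We now take $W=\mathfrak S_n$ and $c=s_1\cdots s_{n-1}$, as in Example~\ref{ex:typeA}, and write vectors as words.

\subsection{The forest model}

Draw the root $e_i-e_j$, for $i<j$, as an arc from $i$ to $j$. The definition of the Euler form gives
\[\la e_i-e_j,e_{i'}-e_{j'}\ra_c=\mathbf 1[i'<j\leq j']-\mathbf 1[i'<i\leq j'].\]
Consider two distinct arcs. If they cross, or if the right end of one is the left end of the other, then one of their two pairings is $-1$. If they share a left end or share a right end, then the pairings are $1$ and $0$, with $1$ when the arc with smaller $i+j$ is the first argument. In all other cases both pairings vanish.

So the sets of roots that occur in expansions are the \dfn{noncrossing alternating forests}: no two arcs cross, and no point is both a left end and a right end. The components of the expansion of a Dyck word form a noncrossing partition of $[n]$, and the systems $\Psi_j$ are the type $A$ systems on its blocks. Call a Dyck word a \dfn{tree word} if there is just one block. By Proposition~\ref{prop:expansion}, a Dyck word is the same as a noncrossing partition with a tree word on each block.

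\begin{lemma} \label{lem:rotate}
Promotion rotates the partition by $i\mapsto i-1$, promotes the word on the block containing $1$, and leaves the words on the other blocks unchanged.
\end{lemma}

\begin{proof}
Write the word as $xAyA'$, where $x$ and $y$ are letters and $Ay$ is the shortest factor immediately after $x$ with negative sum. The toggles carry $x$ past $A$, are blocked once at $xy$, and then carry the negative letter $y$ to the end. Thus
\begin{equation} \label{eq:word}
\pro_c(xAyA')=AxA'y.
\end{equation}
By Lemma~\ref{lem:transport}, arcs travel with their letters, and $x$ and $y$ are joined by an arc. This proves the claims about the partition and about the other blocks. The letters between two consecutive points of the block containing $1$ have sum zero. Deleting them does not change which letter plays the role of $y$, so~\eqref{eq:word} restricts to promotion on this block.
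\end{proof}

In the next lemma we multiply all words by $n_0$, so that $N=b_0$ and $E=-a_0$.

\begin{lemma} \label{lem:trees}
Tree words of length $m$ are in bijection with rooted weighted trees on $m$ vertices, and promotion corresponds to rerooting.
\end{lemma}

\begin{proof}
Hang a bicolored plane tree from one of its vertices, with ordered children. List the vertices recursively, placing a black vertex before the lists of its children's subtrees and a white vertex after them. We claim that drawing the edges as arcs gives a bijection onto the noncrossing alternating trees, for either color of the top vertex.

If the top vertex $x$ is black and has first child $y$, then the list is $xAyA'$, where $Ay$ and $xA'$ are the lists of the two components left by deleting the edge $xy$. On the other side, let $(1,q)$ be the shortest arc at $1$ in a noncrossing alternating tree. No other arc joins $\{2,\dots,q\}$ to its complement, so deleting $(1,q)$ leaves such trees on these two sets. These two decompositions match. For a white top vertex we use their mirror images, and the claim follows by induction.

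Hang a rooted weighted tree from the black end $x$ of its root edge, with the white end $y$ as first child. The edge weights are then the coefficients of an expansion of the word obtained by writing $N$ for black and $E$ for white. This is the bijection.

All prefixes of $A$ have nonnegative sum, and the sum of $Ay$ is minus the weight of $xy$. So promotion gives $AxA'y$. If $y$ is a leaf, this is the list of the tree hung from $x$ with $y$ as last child. Otherwise it is the list of the tree hung from the first child of $y$, again with $y$ as last child. In both cases it is the list of the rerooted tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
The bijection comes from Example~\ref{ex:typeA} and Lemmas~\ref{lem:rotate} and~\ref{lem:trees}. In Theorem~\ref{thm:ddeg} we have $h=n$, $h_j=n_j$, $r_j=n_j-1$, $(\xi,\xi)=ab/n$, and $(v_j,v_j)=n_jab/n^2$. Since $\sum_jn_j=n$, this gives the stated average.
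\end{proof}

\subsection{Orbit structure}

A weighted tree has $ja_0$ black and $jb_0$ white vertices for some $j\geq1$, which we call its \dfn{size}. Removing leaves one at a time shows that its edge weights are integers. Rerooting follows the contour of the tree, so it permutes the $jn_0-1$ edges in a single cycle. During $n$ rotations the tree is rerooted $jn_0$ times. Therefore \emph{the $n$th power of rotation fixes the partition and reroots every tree once}.

A tree of size $j$ is fixed by $t$ rerootings exactly when it has a rotational symmetry of order $e=(jn_0-1)/\gcd(t,jn_0-1)$. If $e>1$, the symmetry is centered at a vertex, because it preserves colors. Then $e$ divides $b_0$ if that vertex is black, and $e$ divides $a_0$ if it is white.

Let $F_j(t)$ be the number of rooted weighted trees of size $j$ that are fixed by $t$ rerootings, with $F_0(t)=1$, and put
\[Z(x)=\sum_{i\geq1}\frac1{in_0}\binom{in_0}{ia_0}x^i.\]

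\begin{lemma} \label{lem:F}
Let $j\geq1$, $\ell=\gcd(t,jn_0-1)$, and $e=(jn_0-1)/\ell$. If $e=1$, then $F_j(t)=-\frac1\ell[x^j]\exp(-\ell Z(x))$. If $e>1$ divides $a_0$ or $b_0$, then
\[F_j(t)=\sum_{0\leq i<j/e}\binom{\ell-in_0}{\lfloor(j-ei)a_0/e\rfloor}[x^i]\exp(-\ell Z(x)).\]
Otherwise $F_j(t)=0$.
\end{lemma}

\begin{proof}
We use Kochetkov's formula~\cite{Kochetkov}; see also~\cite{LS}. Give $\ell+1$ labeled vertices nonzero integer weights of sum zero, positive for black and negative for white. Consider the edge-rooted bicolored plane trees on them whose positive edge weights sum, at each vertex, to the absolute value of its weight. Their number is
\[\sum_{\pi}(-\ell)^{|\pi|-1}\prod_{K\in\pi}(|K|-1)!,\]
where $\pi$ runs over the partitions of the vertices into blocks of weight zero. Dividing by the number of labelings and applying the exponential formula gives the case $e=1$.

For $e>1$, pass to the quotient by the symmetry. This is a bijection onto the rooted trees with $\ell$ edges in which one marked vertex has $1/e$ times its usual weight. The color of this vertex is determined, since $\gcd(a_0,b_0)=1$. Suppose that the blocks of $\pi$ avoiding it contain $in_0$ vertices in total. After division by the labelings, they contribute $[x^i]\exp(-\ell Z(x))$. The remaining block has $\ell-in_0$ unmarked vertices, of which $\lfloor(j-ei)a_0/e\rfloor$ are black, and it contributes the binomial coefficient.
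\end{proof}

For an integer partition $\mu$, let $p(\mu)$ be its number of parts, let $A(\mu)$ be the product of the factorials of the multiplicities of its parts, and let $F_\mu(t)=\prod_iF_{\mu_i}(t)$.

\begin{theorem} \label{thm:fixed}
Let $t\geq1$, $u=\gcd(t,n)$, and $d=n/u$. The number of elements of an $(a,b)$ alt Tamari lattice that are fixed by $\row^t$ is
\begin{align*}
&\sum_{|\mu|=g}\frac{n!}{(n-p(\mu)+1)!\,A(\mu)}\,F_\mu(t/n)&&\text{if }d=1;\\
&\sum_{d|\mu|\leq g}\frac{u!}{(u-p(\mu))!\,A(\mu)}\,F_\mu(t/u)\,F_{g-d|\mu|}\Bigl(\frac{t(g-d|\mu|)}g\Bigr)&&\text{if }d>1.
\end{align*}
\end{theorem}

\begin{proof}
If $d=1$, then $t$ rotations fix the partition and reroot each tree $t/n$ times. The fraction in the first sum is Kreweras's count~\cite{Kreweras} of the noncrossing partitions with block sizes $n_0\mu_i$.

If $d>1$, then the partition of a fixed forest has $d$-fold symmetry. At most one block is invariant, and the others lie in orbits of length $d$. The fraction in the second sum counts the symmetric partitions whose orbits of noninvariant blocks have block sizes $n_0\mu_i$. For $d=2$ this is a theorem of Athanasiadis~\cite{Athanasiadis}. The count is the same for every $d>1$, as one sees by unrolling to a $u$-periodic noncrossing partition of $\mathbb Z$.

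The trees on one orbit of blocks are determined by any one of them. That tree must be fixed by $td=n\cdot t/u$ rotations, and hence by $t/u$ rerootings. The invariant block has $(g-d|\mu|)n_0$ points, so its tree is rerooted $t(g-d|\mu|)/g$ times during $t$ rotations.
\end{proof}

\begin{lemma} \label{lem:exist}
If $a_0=1$ or $b_0=1$, then every weighted tree has size $1$. Otherwise there are weighted trees of every size.
\end{lemma}

\begin{proof}
If $a_0=1$, then every white vertex is a leaf, so the tree is a star. The case $b_0=1$ is symmetric.

Let $a_0,b_0\geq2$. Any $(a_0,b_0)$-Dyck word is a tree word, so there is a tree $T_1$ of size $1$. Its edge weights are not all equal: a common value would divide $a_0$ and $b_0$, while an edge at a leaf has weight $a_0$ or $b_0$. Given a tree $T$ of size $j$, we can therefore choose edges $xy$ and $x'y'$, one in $T$ and one in $T_1$, with $x,x'$ black and with weights $m<m'$. Delete $xy$, add edges $xy'$ and $x'y$ of weight $m$, and lower the weight of $x'y'$ to $m'-m$. Any plane embedding of the result is a weighted tree of size $j+1$.
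\end{proof}

\begin{corollary} \label{cor:order}
The order of rowmotion on an $(a,b)$ alt Tamari lattice divides $n\cdot\lcm\{jn_0-1:1\leq j\leq g\}$. If $a_0,b_0\geq2$, then it is divisible by every prime $q<n$ with $q\equiv-1\pmod{n_0}$. So for fixed $a_0,b_0\geq2$ it grows exponentially in $g$.
\end{corollary}

\begin{proof}
The first claim follows from the description of the $n$th power of rotation. A prime $q=jn_0-1$ exceeds both $a_0$ and $b_0$, so a tree of size $j$ has no symmetry, and rerooting has order $q$ on it. By Lemma~\ref{lem:exist}, such a tree occurs in some forest. The last claim follows from the prime number theorem for arithmetic progressions.
\end{proof}

\begin{example} \label{ex:23}
Let $(a_0,b_0)=(2,3)$. The trees of size $1$ form one rerooting orbit of length $2$. The trees of size $2$ form the orbit
\[NNEENEENEE\mapsto NENNEENEEE\mapsto NNNEENEEEE\]
of length $3$. The remaining $20$ elements of a $(4,6)$ alt Tamari lattice have two blocks and form a single orbit. The sums of $\ddeg$ over the two orbits are $5$ and $34$.
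\end{example}

\subsection{Homomesy}

\begin{proof}[Proof of Corollary~\ref{cor:homomesy}]
(a) If $g=1$, then every forest has one block. By Theorem~\ref{thm:rect}, every orbit has average
\[\frac{ab}n-1+\frac{ab}{n(n-1)}=\frac{ab}{n-1}-1=\frac{(a-1)(b-1)}{a+b-1}.\]

(b) If $g\in\{1,a,b\}$, then all blocks have $n_0$ points, so all averages agree. Otherwise Lemma~\ref{lem:exist} gives a forest with one block and a forest with $g\geq2$ blocks. The sum $\sum_jn_j^2/(n_j-1)=n+\sum_jn_j/(n_j-1)$ is less than $n+2$ for the first and greater than $n+2$ for the second.

(c) Here $n=25$. Cut $[25]$ into consecutive intervals of lengths $10,5,5,5$, or of lengths $10,10,5$, and choose any trees. Neither partition has a rotational symmetry. By Example~\ref{ex:23}, both orbits have size $25\cdot\lcm(2,3)=150$. By Theorem~\ref{thm:rect}, the sums of $\ddeg$ over them are
\[750+\frac{36}{25}\Bigl(\frac{100}9+\frac{75}4\Bigr)=793\qquad\text{and}\qquad750+\frac{36}{25}\Bigl(\frac{200}9+\frac{25}4\Bigr)=791.\qedhere\]
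\end{proof}

An approximate form of homomesy does hold for every path; compare the asymptotic homomesy proposed in~\cite{DL}.

\begin{corollary} \label{cor:allnu}
Let $\nu$ be any lattice path from $(0,0)$ to $(b,a)$. Let $H^-$ and $H^+$ be the minimum and maximum of $(by-ax)/n$ over the lattice points $(x,y)$ of $\nu$. On any alt $\nu$-Tamari lattice, every rowmotion orbit average of $\ddeg$ lies between $ab/n-H^+$ and $ab/n-H^-$. In particular, for the $k$-fold concatenation $\nu^k$, all orbit averages equal $kab/n+O(1)$ as $k\to\infty$.
\end{corollary}

\begin{proof}
A toggle is blocked only at a peak $NE$ of the path that lies on $\nu$, and it then contributes the value of $(by-ax)/n$ at that peak to Lemma~\ref{lem:ddeg}. After this, the letter $E$ travels freely to the end. So each promotion contains at most one blocked toggle. Since $H^-\leq0\leq H^+$, the bounds follow. The numbers $H^\pm$ are the same for $\nu^k$ as for $\nu$.
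\end{proof}

\section{Future directions} \label{sec:future}

\subsection{Other paths}
We have not determined the orbit sizes for a general path $\nu$. The paths above $\nu$ are the points of $W\xi$ in a translate of $C$, and Lemma~\ref{lem:transport} requires the apex of the cone to be at the origin. A natural next case is that of paths above a line that misses the corners of the rectangle.

\subsection{Other types}
Theorems~\ref{thm:main} and~\ref{thm:ddeg} carry the dynamics of rectangular Dyck paths to other Coxeter groups. They do not produce lattices that interpolate between a Cambrian lattice and the order ideals of the root poset, which is the extension to other types suggested in~\cite{ABC}.

\subsection{An algebraic model}
Let $f_1,\dots,f_r$ be basic invariants of $W$, with $\deg f_r=h$. The $(h-1)$st roots of unity act by scaling on the complex solutions of
\[\partial_\xi f_1=\dots=\partial_\xi f_{r-1}=0,\qquad\partial_\xi f_r=1.\]

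\begin{question}
For coprime $\xi$, is there a natural bijection from these solutions, taken modulo the stabilizer of $\xi$, to $W\xi\cap C$ that takes scaling to promotion?
\end{question}

\end{document}
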